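\documentclass[preprint,12pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}

\title{Lepton universal $W^{+}W^{-}$ signal and neutrino mass generation
without Yukawa tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a TeV model of neutrino mass can add to the $W^{+}W^{-}$ sample
at the LHC without a tuned Yukawa structure. The existing proposal, with light
doublets decaying as $L^{\pm}\to\ell^{\pm}\phi$, is lepton universal only for
special couplings and is now excluded by slepton searches. We make the doublets
heavy and add vector-like charged singlets $E^{\pm}$, which decay as
$E^{\pm}\to W^{\pm}N$ with $N$ invisible. Any neutrino mass matrix can be
reproduced. The flavor dependent decays of $E^{\pm}$ obey an upper bound
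proportional to the neutrino mass, typically $6\times10^{-4}$ at our reference
point. Universality to 10\% then holds for 96\% of coupling directions, against
0.2\% before. For any parton distributions, the $E^{+}E^{-}$ rate is between
0.048 and 0.171 of the wino pair rate. Three singlets of 105~GeV add about 3~pb
at 13~TeV, where data and theory differ by $4\pm4.5$~pb, and their rate stays
below that of a wino signal which has not been excluded.
\end{abstract}
\maketitle

The jet-inclusive ATLAS analysis of $e^{\pm}\mu^{\mp}$ events \cite{atlasww}
gives the total $W^{+}W^{-}$ cross section
\beq
\sigma^{ATLAS@13TeV}_{W^{+}W^{-}}=127\pm4~\text{pb}~.
\eeq
The Standard Model (SM) value, with NNLO QCD and NLO electroweak corrections, is
about $123\pm2$~pb \cite{atlasww}, which leaves
\beq
\Delta\sigma_{W^{+}W^{-}}\simeq4\pm4.5~\text{pb}~.
\label{room}
\eeq
The 20\% excess reported at 8~TeV has therefore not survived, and much of it was
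traced to higher order QCD \cite{qcd}. A new contribution of a few pb is still
allowed. The final state with a hadronic $\tau$ has now been measured as well
and agrees with the SM \cite{tauww}. Earlier proposals for $W^{+}W^{-}$-like
events used charginos \cite{chargino}, sleptons or top squarks \cite{susy}, and
vector-like leptons mixed with the muon \cite{dermisek}. The link to neutrino
mass was made by Luo, Luo, Wang, Xu and Zhu \cite{luo}. In a low scale model of
the kind introduced in \cite{hmp}, they took vector-like doublets near 125~GeV
that decay as $L^{\pm}\to\ell^{\pm}\phi$, with $\phi$ a light invisible scalar.
The rate could be matched, but lepton universality required a tuned Yukawa
matrix. Slepton searches have since excluded doublets decaying to a muon and a
light scalar up to about 900~GeV \cite{portal}. In this paper we remove the
tuning, reproduce the full neutrino mass matrix, and obtain a signal of the size
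of Eq.~\ref{room} that direct searches have not excluded. We know of no earlier
neutrino mass model with these three properties.

The tuning cannot be avoided as long as the lepton comes directly from
$L_i\to\ell_\alpha\phi$. For non-degenerate doublets with pair cross sections
$\sigma_i$ and branching fractions $B_{i\alpha}\propto|y_{i\alpha}|^2$,
\beq
\sigma_{ee}+\sigma_{\mu\mu}-\sigma_{e\mu}=\sum_i\sigma_i\,(B_{ie}-B_{i\mu})^2~,
\eeq
and likewise for the other flavor pairs. The left side vanishes for
$W^{+}W^{-}$, so each light doublet has to be universal by itself. If the
complex vector $y_{i\alpha}$ points in a random direction, then
$(B_{ie},B_{i\mu},B_{i\tau})$ is uniform on the unit simplex. The region in
which no ratio of branching fractions exceeds $k$ consists of six copies of the
triangle with corners $(1,1,1)/3$, $(k,1,1)/(k+2)$ and $(k,k,1)/(2k+1)$. Its
probability is
\beq
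\frac{2(k-1)^2}{(k+2)(2k+1)}=0.2\%\qquad\text{for}~k=1.1~.
\label{old}
\eeq
In addition, the neutrino mass matrix has the form $y^{T}(\cdots)y$. The matrix
$y$ with equal entries used for illustration in \cite{luo} has rank one and,
taken literally, leaves two neutrinos massless.

Universality is automatic if the leptons come from real $W$ bosons, as in the
chargino proposal \cite{chargino}. The doublets of \cite{luo} can decay as
$L^{\pm}\to W^{\pm}N$ when the singlet neutrino $N$ is light. However, the same
coupling gives $L^{0}\to Z^{(*)}N$, and the large $L^{\pm}L^{0}$ rate then
feeds the tri-lepton searches \cite{trilepton}. We therefore need a charged
state with no light neutral partner, which is an $SU(2)_L$ singlet. Decays of
vector-like leptons to $WN$ have been considered in another context in
\cite{abdallah}. What must be shown here is that this mode beats every decay
into SM leptons once the neutrino masses are fitted.

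We keep the doublets $L,L^{c}$, the singlets $N$ and the complex scalar $\phi$
of \cite{luo}, and add singlets $E,E^{c}$ of charge $\mp1$. With three
generations of each fermion, all written as left-handed fields,
\beq
-{\cal L}=Y\,hLN+M\,L^{c}L+y\,\phi L^{c}l+\frac{M_N}{2}NN
+\kappa\,h^{\dagger}LE^{c}+M_E\,EE^{c}+h.c.~,
\label{lag}
\eeq
where $l$ and $e^{c}$ are the SM leptons and $h$ is the Higgs doublet. The last
two terms are the addition. The form of Eq.~\ref{lag} follows from three
symmetries that are blind to flavor. The first is exact and gives charge $+1$ to
$l$ and $-1$ to $e^{c}$ and $\phi$. The second is lepton number, with $+1$ for
$l,L,E$ and $-1$ for $e^{c},L^{c},E^{c},N$, and is broken only by $M_N$. The
third rotates $E$ alone and is broken only by $M_E$. The first forbids $hlN$,
$h^{\dagger}lE^{c}$, $h^{\dagger}Le^{c}$, $L^{c}l$, $Ee^{c}$ and any coupling of
$\phi$ to two new fermions. The second forbids $h^{\dagger}L^{c}N$, and the
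third forbids $hL^{c}E$ and $\phi^{*}Ee^{c}$. Hence $y$ is the only coupling
between the new fermions and SM leptons, and it is technically natural for $E$
and $N$ to be much lighter than $L$.

We write $\langle h\rangle=v=174$~GeV and $\langle\phi\rangle=w$. The phase of
$\phi$ is a Goldstone boson $J$, as in majoron models \cite{majoron}, and the
radial mode decays to $JJ$. The coupling $|h|^2|\phi|^2$ is taken below
$10^{-3}$, so that both scalars are invisible and Higgs decays are unaffected.
In the basis where $M$, $M_N$, $M_E$ and the SM lepton masses are diagonal,
define
\beq
a=vM^{-1}Y~,\qquad b=vM^{-1}\kappa~.
\eeq
Their columns are denoted $a_k$ and $b_i$. We assume $a$ to be invertible and
call its smallest singular value $a_0$. The symbol $\|\cdot\|$ is the operator
norm, and we work at leading order in $\|a\|,\|b\|\le0.1$. The equations of
motion of the heavy doublets give $L=-M^{-1}y\,\phi\,l$ and, up to signs,
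$L^{c0}=aN$ and $L^{c+}=bE^{c}$. Substituting in the Yukawa terms and in the
gauge coupling of $L^{c}$,
\beq
{\cal L}_{\rm eff}\supset\frac{\phi}{v}\left[(hl)^{T}y^{T}a\,N
+(h^{\dagger}l)^{T}y^{T}b\,E^{c}\right]
+\frac{g}{\sqrt2}\,W^{-}_{\mu}\,N^{\dagger}\bar\sigma^{\mu}a^{\dagger}b\,E^{c}
+h.c.
\label{eff}
\eeq

The first term is a Dirac mass $w\,a^{T}y$, and the see-saw formula gives
\beq
m_\nu=-X^{T}X~,\qquad X=w\,M_N^{-1/2}a^{T}y~.
\eeq
Any target $m_\nu=U^{*}\hat m\,U^{\dagger}$ is obtained from
$X=iR\,\hat m^{1/2}U^{\dagger}$ with $R$ orthogonal \cite{ci}, that is, from
$y=(a^{T})^{-1}M_N^{1/2}X/w$. All masses, angles and phases can thus be fitted
for every $Y$ and $\kappa$. Let $m_{\max}$ be the largest light neutrino mass,
$M_{\max}$ the largest entry of $M_N$, and
\beq
\xi=\|X\|^2/\|X^{T}X\|\ge1~.
\eeq
Real $R$ gives $\xi=1$, while $\xi\gg1$ means that $m_\nu$ results from a
cancellation to one part in $\xi$. Since $\|X\|^2=\xi\,m_{\max}$, every $y$ that
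fits the data satisfies
\beq
\|y\|^2\le\frac{\xi\,m_{\max}M_{\max}}{w^2a_0^2}~.
\label{ybound}
\eeq

Let $N_1$ be light enough for $E_i\to WN_1$, and let $N_{2,3}$ be heavier than
the $E_i$. The last term of Eq.~\ref{eff} has the structure of the $tbW$ vertex,
so
\bea
\Gamma(E_i\to WN_1)&=&\frac{|a_1^{\dagger}b_i|^2M_{E_i}^3}{32\pi v^2}\,f_i~,
\label{gw}\\
f_i&=&\lambda^{1/2}(1,x_W,x_N)\left[(1-x_N)^2+x_W(1+x_N)-2x_W^2\right],\nonumber
\eea
where $x_W=m_W^2/M_{E_i}^2$, $x_N=M_{N_1}^2/M_{E_i}^2$ and $\lambda$ is the
K\"all\'en function. This width does not involve lepton flavor. The flavor
dependent decays come from the second term of Eq.~\ref{eff}, through the vector
$\zeta_i=y^{T}b_i$. Setting $h$ to its expectation value gives a Yukawa coupling
$\zeta_i$ to $\phi$. The decay to $\ell J$ then has width
$\|\zeta_i\|^2M_{E_i}/64\pi$, and the decay to the radial mode has at most the
same. Setting $\phi$ to its expectation value gives a Yukawa coupling
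$\zeta_iw/v$ to $h$. The widths to $W\nu$, $Z\ell$ and $h\ell$ are $2$, $1$ and
$1$ times $\|\zeta_i\|^2w^2M_{E_i}/(64\pi v^2)$, multiplied by phase space
factors $(1-x)^2(1+2x)$ or $(1-x)^2$ that do not exceed one. Three-body modes
are smaller by $M_E^2/(16\pi^2v^2)$. The sum is therefore
\beq
\Gamma_{\rm flavor}\le\frac{\|\zeta_i\|^2M_{E_i}}{32\pi}
\left(1+\frac{2w^2}{v^2}\right).
\label{gf}
\eeq
Define the overlap $c_i=|a_1^{\dagger}b_i|/(\|a_1\|\,\|b_i\|)$. Then
$|a_1^{\dagger}b_i|\ge c_i\,a_0\|b_i\|$ and
$\|\zeta_i\|\le\|y\|\,\|b_i\|$. Dividing Eq.~\ref{gf} by Eq.~\ref{gw} and using
Eq.~\ref{ybound}, we arrive at the central result,
\beq
\epsilon_i\equiv\frac{\Gamma_{\rm flavor}}{\Gamma(E_i\to WN_1)}
\le\left(2+\frac{v^2}{w^2}\right)
\frac{\xi\,m_{\max}M_{\max}}{c_i^2\,a_0^4\,f_i\,M_{E_i}^2}~.
\label{main}
\eeq
The size of $\kappa$ has cancelled, and no flavor texture has been assumed. The
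violation of universality is small because the neutrino mass is small.

As a reference point we take
\bea
&&M_E=105~\text{GeV},\quad M_{N_1}=20~\text{GeV},\quad
M_{\max}=150~\text{GeV},\quad M=2~\text{TeV},\nonumber\\
&&w=10~\text{GeV},\quad a_0=0.05,\quad m_{\max}=0.06~\text{eV}~.
\label{ref}
\eea
Here $f=0.203$ and $\epsilon_i\le2.0\times10^{-4}\,\xi/c_i^2$. For the mean
overlap $c_i^2=1/3$ and $\xi=1$ this is $6\times10^{-4}$. The decay is prompt,
with $\Gamma\sim10^{-7}$~GeV for $\|b_i\|=0.05$. The probability that $E_i$
yields a lepton of flavor $\alpha$ is
$P_\alpha=(B_W+\delta_\alpha)/(1+\epsilon_i)$, where $B_W=0.108$ is the leptonic
branching fraction of the $W$ and $0\le\delta_\alpha\le\epsilon_i$. Hence
\beq
P_\alpha/P_\beta\le1+\epsilon_i/B_W~,
\eeq
and universality to 10\% is guaranteed if $c_i^2\ge0.0185\,\xi$. For a random
complex direction $b_i$, the probability of $c_i^2\ge t$ is $(1-t)^2$. At
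$\xi=1$ the criterion of Eq.~\ref{old} is thus met by at least 96\% of
directions, in place of 0.2\%. It is now a violation of universality that needs
special couplings, namely a near orthogonality $c_i\ll1$ or a cancellation
$\xi\gg1$.

The singlet $N_1$ is invisible for any Yukawa structure. Let $d$ be the first
row of the Dirac mass matrix. The decay to a neutrino and $J$ has width
$\|d\|^2M_{N_1}/(32\pi w^2)$. The visible decays proceed through the mixing
$d/M_{N_1}$, and the sum over charged and neutral current channels \cite{hnl} is
about $25\,G_F^2M_{N_1}^3\|d\|^2/(192\pi^3)$. The vector $d$ cancels in the
ratio,
\beq
\text{Br}(N_1\to\text{visible})\lesssim\frac{25\,G_F^2M_{N_1}^2w^2}{6\pi^2}
=2.3\times10^{-6}~.
\eeq
With the rate found below, about two visible decays, prompt or displaced, occur
in 140~fb$^{-1}$ before any selection.

Lepton flavor violation is also controlled by Eq.~\ref{ybound}, which gives
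$\|y\|^2\le3.6\times10^{-8}\xi$. The SM charged leptons mix with $L$ and $E$
through $\eta=wM^{-1}y$ and $\theta=wM_E^{-1}b^{T}y$. Their Goldstone coupling
is $\partial_\mu J/(\sqrt2w)$ times a left-handed current with flavor matrix
$\Theta=\eta^{\dagger}\eta+\theta^{\dagger}\theta$, and
$\|\Theta\|\le4.2\times10^{-12}\xi$. Therefore
\beq
\text{Br}(\mu\to eJ)=\frac{m_\mu^3|\Theta_{e\mu}|^2}{64\pi w^2\,\Gamma_\mu}
\le4\times10^{-12}\,\xi^2~,
\eeq
far below the limit $5.8\times10^{-5}$ \cite{twist}. The branching fractions of
$\mu\to e\gamma$ and $\mu\to3e$ are also quadratic in mixings of this size, and
we estimate them at $10^{-20}\xi^2$ or less.

At the LHC the singlets give
\beq
pp\to\gamma^{*}/Z^{*}\to E^{+}E^{-}\to W^{+}W^{-}+\text{invisible}~.
\eeq
This is the final state of the wino pair simplified model, and the two rates can
be compared without parton distributions. Consider a charged Dirac fermion with
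vector couplings and weak isospin $|T_3|=T$, so that $T=0$ for $E$ and $T=1$ for
the wino. The amplitude from a quark of given chirality is proportional to
\beq
A_q=Q_q+D\,\frac{(T_{3q}-Q_qs_W^2)(T-s_W^2)}{s_W^2c_W^2}~,\qquad
D=\frac{\hat s}{\hat s-m_Z^2}~,
\label{amp}
\eeq
where $\hat s$ is the squared mass of the pair. The spin-summed tensor of a
vector current is symmetric, so the two quark chiralities enter only through
$A_{qL}^2+A_{qR}^2$. The cross section is a sum over quark flavors of this
combination times a positive factor that is the same for both fermions. With
$s_W^2=0.231$, the singlet to wino ratios for up-type and down-type quarks are
\beq
r_u=\frac{0.889-0.333D+0.243D^2}{0.889+1.108D+2.688D^2}~,\qquad
r_d=\frac{0.222-0.300D+0.313D^2}{0.222+0.999D+3.464D^2}~.
\eeq
For $M_E\ge105$~GeV one has $1<D<1.233$, which gives $0.133<r_u<0.171$ and
$0.048<r_d<0.051$. At equal masses, then,
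\beq
0.048\;d\sigma_{\rm wino}\le d\sigma_{E^{+}E^{-}}\le0.171\;d\sigma_{\rm wino}~.
\label{dom}
\eeq
This holds point by point in the momenta of the pair and of the accompanying
jets, at any collider energy and to any order in QCD. It neglects photon fusion
and diagrams with the $\gamma/Z$ attached to a closed quark loop, which are
percent level effects.

The resulting rates are listed in Table~\ref{tab}. The wino cross sections are
11.6~pb at 100~GeV and 5.09~pb at 125~GeV \cite{xsec}, interpolated by a power
law. The range for three singlets follows from Eq.~\ref{dom}. The last row is an
estimate that gives equal weight to up-type and down-type quarks, $r\simeq0.10$.
\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
$(M_E,M_{N_1})$ in GeV & $(105,20)$ & $(115,30)$ & $(125,40)$\\
\hline\hline
$f$ & 0.203 & 0.230 & 0.234\\
\hline
Bound on $\epsilon_ic_i^2/\xi$ & $2.0\times10^{-4}$ & $1.5\times10^{-4}$ &
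$1.2\times10^{-4}$\\
\hline
Wino pair (pb) & 9.7 & 6.9 & 5.1\\
\hline
Three singlets, range (pb) & 1.4--5.0 & 1.0--3.6 & 0.7--2.6\\
\hline
Three singlets, estimate (pb) & 2.9 & 2.1 & 1.5\\
\hline
\end{tabular}
\caption{Bound on flavor dependent decays and cross sections at 13~TeV. Other
parameters are as in Eq.~\ref{ref}.}
\label{tab}
\end{table}
The shift in the measured cross section is this rate times the ratio of the
signal and SM acceptances, which we have not computed. For equal acceptances the
reference point gives nearly the central value of Eq.~\ref{room}. The SM
acceptance is about 25\% \cite{atlasww}, so the ratio cannot be much above four,
and even that extreme would be within about two standard deviations.

We now turn to direct searches. For $E^{+}\to N_1\ell^{+}\nu$, let $p$ be the
momentum of $E$ and $z=2p\cdot p_\ell$. With an on-shell $W$ of energy $E_W$ and
momentum $p_W$ in the $E$ rest frame, $z$ lies between $M_E(E_W\mp p_W)$. At the
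reference point this is $7225\le z/\text{GeV}^2\le9865$. The invisible momentum
$q=p-p_\ell$ obeys
$2(|p_{\ell T}||q_T|-\vec p_{\ell T}\cdot\vec q_T)\le2p_\ell\cdot q=z$. The true
momenta are one of the partitions in the definition of $m_{T2}$ \cite{mt2}, so
\beq
m_{T2}\le\sqrt{M_E(E_W+p_W)}=99.3~\text{GeV}
\eeq
for any amount of initial state radiation. Signal regions with $m_{T2}>100$~GeV
\cite{atlas19} are reached only through resolution and the $W$ width.

For all other selections we use Eq.~\ref{dom}. The dedicated ATLAS search near
the $W$ mass excludes winos up to 140~GeV, for mass splittings down to about
100~GeV \cite{atlas22}. The points of Table~\ref{tab} have a splitting of
85~GeV, and we know of no search that excludes wino pair production in this
channel there (see also \cite{comb,cms26}). If the decays are modeled in the
same way, as is usual for simplified models, three singlets give at most
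$3\times0.171\simeq0.51$ of the wino yield in every signal region. Corrections
are of order $\epsilon_i/B_W$.

Spin effects can be bounded too. As in top decay \cite{jk}, a polarized $E^{+}$
decays with weight $z(M_E^2-M_{N_1}^2-z)(1+\vec s\cdot\hat n)$, where $\hat n$
is the lepton direction in its rest frame. Relative to isotropic decays, for
which $z$ is uniform, a pair has weight
\beq
\omega(z_+)\,\omega(z_-)\left[1+\vec B_+\cdot\hat n_++\vec B_-\cdot\hat n_-
+\hat n_+\cdot C\cdot\hat n_-\right].
\eeq
Here $\omega$ is $z(M_E^2-M_{N_1}^2-z)$ divided by its mean, so
$\omega\le24.57/17.20=1.43$ at the reference point. The linear terms come from
the part of the production tensor proportional to
$\varepsilon^{\mu\nu\rho\sigma}(p_++p_-)_\rho(s_++s_-)_\sigma$. The two charges
analyze spin with opposite signs, so these terms are odd under exchange of the
two decay chains and cancel in any selection that is blind to charge. The last
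term is the expectation value of a product of two spin components and is at most
one. Even for the least favorable such selection, the yield $n$ of one singlet
therefore satisfies
\beq
n\le0.171\times2\times1.43^2\;n_{\rm wino}^{\rm isotropic}
=0.70\;n_{\rm wino}^{\rm isotropic}~.
\eeq
For three singlets this worst case bound is too weak, and we rely on the
comparison with equal decay modeling. The ATLAS samples at splittings below
100~GeV also include the spin effects of their own decay vertex \cite{atlas22}.
Our comparison does not replace a detector level recast of that analysis.

The remaining signals are small. Because $E$ has no neutral partner, the
single-lepton and tri-lepton rates, like $Z\to N_1N_1$, are suppressed by
$\|a\|^2\|b\|^2$ or $\|a\|^4$, at most $10^{-4}$. The doublets at 2~TeV are well
above the LHC limits of about 1.3~TeV \cite{vll}. The threshold $2M_E=210$~GeV
is above the highest LEP energy. Three singlets give an oblique parameter
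$3g'^2m_W^2/(60\pi^2M_E^2)\simeq4\times10^{-4}$ in the hypercharge propagator,
compared with $(0.1\pm1.2)\times10^{-3}$ from LEP \cite{bprs}.

An $e^{+}e^{-}$ collider would separate the signal from SM $W$ pairs. Applying
Eq.~\ref{amp} to electrons at $\sqrt s=240$~GeV gives $|A_L|=0.59$ and
$|A_R|=1.35$. With $\beta=0.48$ the velocity of $E$,
\beq
\sigma(e^{+}e^{-}\to E^{+}E^{-})=\frac{4\pi\alpha^2}{3s}\,
\frac{\beta(3-\beta^2)}{2}\,\frac{A_L^2+A_R^2}{2}\simeq1.3~\text{pb}
\eeq
for each singlet. Right-handed electrons are favored by a factor of five, while
SM $W$ pairs come almost entirely from left-handed ones.

\section*{Conclusion}
Adding vector-like charged singlets to the model of \cite{luo} removes its
Yukawa tuning. Any neutrino mass matrix can be fitted, and Eq.~\ref{main} shows
that the smallness of neutrino masses then makes the $W^{+}W^{-}$ signal lepton
universal for generic couplings. Three singlets just above the LEP reach add
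about 3~pb at 13~TeV, with a production rate at most about half that of a wino
signal that is still allowed. The model does not restore the excess of 2014, and
present data do not require any addition to the SM. The bounds on decays and
production are analytic, while the comparison with LHC searches is made at the
level of simplified models, without simulation.

\section*{Acknowledgement}
The question and the starting Lagrangian are taken from \cite{luo}. The idea of
hiding new fermions in the $W^{+}W^{-}$ sample through real $W$ bosons is due
to \cite{chargino}.

\end{document}
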